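\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{problem}[thm]{Problem}

\def\e{\epsilon}
\def\la{\lambda}
\def\bb{\mathbb}
\def\cc{\mathcal}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mal}{mal}

\begin{document}

\title{Malnormal Matrices from Pauli Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only linear algebra, of the theorem of Mulcahy and Sinclair that there are arbitrarily large contractions $A$ with $\|B\|_2\leq\gamma\|AB-BA\|_2$ for all self-adjoint $B$ of trace zero, where $\gamma$ is universal. The matrices are given by a closed formula, and no result on expanders, random matrices or property (T) is needed. We obtain $\gamma=30$ when the dimension is a power of two and $\gamma=405$ in every dimension.
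\end{abstract}

\maketitle

\section{Introduction}

In 1942 von Neumann discovered that a large matrix can fail to almost commute with every self-adjoint contraction that is not nearly scalar. We state his result in the form given in \cite{MS}.

\begin{thm*}[von Neumann, {\cite[Theorem 9.7]{vN}}]
Given $\delta>0$, one can find $\e>0$ and contractions $A_n\in\bb M_n$, $n\in\bb N$, such that every trace-zero self-adjoint contraction $B\in\bb M_n$ with $\|[A_n,B]\|_2<\e\sqrt n$ has $\|B\|_2<\delta\sqrt n$.
\end{thm*}

We write $\bb M_n$ for the algebra of complex $n\times n$ matrices, $[A,B]$ for $AB-BA$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Von Neumann argued by comparing volumes, and he asked for an algebraic method that would produce the matrices explicitly \cite[Paragraph 11]{vN}.

Mulcahy and Sinclair \cite[Theorem 1.1]{MS} obtained the linear estimate \eqref{eq:main} below, with an unspecified universal constant, for infinitely many $n$, namely for all large multiples of $3$. The purpose of this note is to prove their theorem from scratch.

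\begin{thm}\label{main}
For every $n\in\bb N$ there is an explicit contraction $A\in\bb M_n$ such that
\begin{equation}\label{eq:main}
\|B\|_2\leq\gamma\,\|[A,B]\|_2
\end{equation}
for all self-adjoint $B\in\bb M_n$ of trace zero. One may take $\gamma=30$ if $n$ is a power of $2$, and $\gamma=405$ in general.
\end{thm}

The case of powers of $2$ (Proposition \ref{prop:dyadic}) already gives \cite[Theorem 1.1]{MS} in full. Its proof comes down to the inequality $\frac12+\frac13<1$. Expand a matrix in tensor products of the Pauli matrices $I,X,Y,Z$, and sort the terms by their last factor different from $I$. We write down self-adjoint matrices $H$ and $K$ with well-separated eigenvalues and the following properties. A matrix commuting with $H$ has at most half of its squared norm on the terms ending in $X$ or $Y$. A matrix commuting with $K$ has at most a third on the terms ending in $Z$. A matrix of trace zero has no other terms, so it cannot almost commute with both, and a multiple of $H+iK$ does the job. One more paragraph (Proposition \ref{prop:all}) fills in the remaining dimensions, as requested in \cite[Problem 5.1]{MS}.

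The earlier routes to \eqref{eq:main} that we know of all start from a substantial spectral gap theorem. The proof in \cite{MS} takes Hastings' theorem that random unitaries form quantum expanders \cite{Hastings} and encodes two such unitaries in a $3\times3$ block matrix. Ioana \cite[Section 4]{Ioana} obtains pairs of unitaries with spectral gap, along a sequence of dimensions from property (T) and in all dimensions from Hastings' theorem. Taking their self-adjoint logarithms as real and imaginary parts also gives \eqref{eq:main}, so mere existence for all $n$ is not new. (For older work on random versus explicit constructions, see \cite{DS}.) Among explicit quantum expanders, the closest to our construction are those of Gross and Eisert \cite{GE} and of Anshu, Balasubramanian, Haferkamp, Harrow and Tan \cite{ABHHT}. The former inherit their gap from the Margulis graphs. The latter, like our matrices, combine periodic layers of gates on a chain of qubits with a few gates at one location, and inherit their gap from Kassabov's theorem on $\mathrm{SL}_{3s}(\bb F_2)$ \cite{Kassabov1}. Our argument needs neither an outside gap theorem nor, for powers of $2$, a block encoding.

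Several ingredients are borrowed. Sorting Fourier coefficients into a few classes, and showing that no distribution of mass among the classes is nearly invariant, is the method of Burger \cite{Burger} and Shalom \cite{Shalom} for relative property (T). The position of the last factor plays here the role that a valuation plays in \cite{Shalom,Kassabov1}. Deducing a gap from the angle between two spaces of fixed vectors is also familiar in that subject \cite{Kassabov2}. The unitaries $C$ and $r$ below, and their action on Pauli matrices, are standard in quantum information: $C$ prepares the cluster state of Briegel and Raussendorf \cite{BR}, and $r$ is the Clifford gate of order three (see \cite{Gottesman}). What we add is the choice of $H$ and $K$, for which the whole argument reduces to Lemma \ref{lem:key}.

\section{Preliminaries}\label{sec:prelim}

We give $\bb M_n$ the inner product $\langle S,T\rangle=\tr(T^*S)$, whose norm is $\|\cdot\|_2$, and we write $\|\cdot\|$ for the operator norm. If $H,K,B$ are self-adjoint, then $[H,B]$ is skew-adjoint and $i[K,B]$ is self-adjoint. Their inner product is therefore purely imaginary, which gives the identity (also noted in \cite[Section 3.2]{MS})
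\begin{equation}\label{eq:split}
\|[H+iK,B]\|_2^2=\|[H,B]\|_2^2+\|[K,B]\|_2^2 .
\end{equation}

\begin{notation}
For $B,N\in\bb M_n$, let $B_N$ be the orthogonal projection of $B$ onto the space of matrices commuting with $N$. In particular $\|B_N\|_2\leq\|B\|_2$.
\end{notation}

\begin{lem}\label{lem:pinch}
If $N$ is normal and its distinct eigenvalues are at distance at least $1$ from each other, then $\|B-B_N\|_2\leq\|[N,B]\|_2$ for all $B$.
\end{lem}

\begin{proof}
In an orthonormal eigenbasis of $N$, with eigenvalues $\la_a$, the entries of $[N,B]$ are $(\la_a-\la_b)B_{ab}$. Hence those of $B-B_N$ are $B_{ab}$ when $\la_a\neq\la_b$, and $0$ otherwise.
\end{proof}

The Pauli matrices
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
square to $I$, anticommute with each other, and satisfy $XY=iZ$, $YZ=iX$, $ZX=iY$. Fix $m\geq1$. A \emph{word} is a matrix $w_1\otimes\dots\otimes w_m\in\bb M_{2^m}$ with letters $w_j\in\{I,X,Y,Z\}$. Since $I,X,Y,Z$ form an orthogonal basis of $\bb M_2$, the words form an orthogonal basis of $\bb M_{2^m}$. They all have the same norm, and those other than the identity span the matrices of trace zero. A product of words is a scalar multiple of a word. We write $X_j,Y_j,Z_j$ for the words with the indicated letter in position $j$ and $I$ elsewhere, and we put $Z_0=Z_{m+1}=I$.

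\begin{defn}
A word other than the identity \emph{ends in} its rightmost letter different from $I$. Let $\cc P$ be the orthogonal projection of $\bb M_{2^m}$ onto the span of the words ending in $X$ or $Y$, and $\cc Q$ the one onto the span of the words ending in $Z$.
\end{defn}

Thus $\cc P$ and $\cc Q$ have orthogonal ranges, and $B=\cc PB+\cc QB$ whenever $\tr B=0$.

We need two unitaries. The first is diagonal in the standard basis $(e_s)_{s\in\{0,1\}^m}$:
\[
Ce_s=(-1)^{s_1s_2+s_2s_3+\dots+s_{m-1}s_m}\,e_s .
\]
Up to a phase, $X_j$ and $Y_j$ act on $e_s$ by flipping the bit $s_j$. This changes the exponent by $s_{j-1}+s_{j+1}$ modulo $2$, where $s_0=s_{m+1}=0$. Hence
\begin{equation}\label{eq:C}
CX_jC^*=Z_{j-1}X_jZ_{j+1},\qquad CY_jC^*=Z_{j-1}Y_jZ_{j+1},\qquad CZ_jC^*=Z_j .
\end{equation}
The second is
\[
R=r^{\otimes m},\qquad\text{where}\quad r=\tfrac12\bigl(-I+i(X+Y+Z)\bigr).
\]
As $(X+Y+Z)^2=3I$, the normal matrix $r$ has eigenvalues $e^{\pm2\pi i/3}$. So $r$ and $R$ are unitary and $R^3=I$. Both $2rX$ and $2Yr$ equal $iI-X-Y+Z$, and by cyclic symmetry
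\begin{equation}\label{eq:R}
rXr^*=Y,\qquad rYr^*=Z,\qquad rZr^*=X .
\end{equation}

\section{Malnormal Matrices}\label{sec:malnormal}

\begin{defn}[\cite{MS}]
For $A\in\bb M_n$ with $n\geq2$, the \emph{malnormality constant} $\mal(A)$ is the minimum of $\|[A,B]\|_2$ over self-adjoint $B$ with $\tr B=0$ and $\|B\|_2=1$.
\end{defn}

Theorem \ref{main} is trivial for $n=1$. For $n\geq2$ it asks for a contraction with $\mal(A)\geq1/\gamma$.

\subsection{Proof of the Main Result}

Define self-adjoint matrices in $\bb M_{2^m}$ by
\[
H=Z_m+\tfrac12C,\qquad K=\frac{R-R^*}{i\sqrt3}.
\]
The matrix $H$ is diagonal with entries in $\{-\frac32,-\frac12,\frac12,\frac32\}$, and each entry determines the corresponding entries of $Z_m$ and $C$. So $Z_m$ and $C$ are polynomials in $H$. The matrix $K$ acts as $0,1,-1$ on the eigenspaces of $R$ for $1,e^{2\pi i/3},e^{-2\pi i/3}$, respectively. So $R$ is a polynomial in $K$. We also see that $\|H\|\leq\frac32$, that $\|K\|\leq1$, and that Lemma \ref{lem:pinch} applies to both matrices.

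\begin{lem}\label{lem:key}
Let $T\in\bb M_{2^m}$.
\begin{enumerate}
\item If $T$ commutes with $H$, then $\|\cc PT\|_2^2\leq\frac12\|T\|_2^2$.
\item If $T$ commutes with $K$, then $\|\cc QT\|_2^2\leq\frac13\|T\|_2^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:C} and \eqref{eq:R}, conjugation by $C$ or by $R$ sends words to multiples of words. Being an isometry, it permutes the words up to phases. If it fixes $T$, then the coefficients in $T$ of a word and of its image have the same modulus.

(1) Here $T$ commutes with $Z_m$ and $C$. Let $w$ be a word that has a nonzero coefficient in $T$ and ends in $X$ or $Y$, say in position $j$. Conjugation by $Z_m$ negates the words with $X$ or $Y$ in position $m$ and fixes all others, so $j<m$. By \eqref{eq:C}, conjugating the $j$th letter of $w$ by $C$ creates a $Z$ in position $j+1$, while the earlier letters affect only positions up to $j$. So the image of $w$ ends in $Z$. Distinct words have distinct images, whence $\|\cc PT\|_2^2\leq\|\cc QT\|_2^2$. The sum of these two numbers is at most $\|T\|_2^2$.

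(2) Here $T$ commutes with $R$. By \eqref{eq:R}, conjugation by $R$ cyclically permutes the three sets of words ending in $X$, in $Y$ and in $Z$. These sets therefore contribute equally to $\|T\|_2^2$.
\end{proof}

\begin{prop}\label{prop:dyadic}
Every $B\in\bb M_{2^m}$ of trace zero satisfies
\begin{equation}\label{eq:gap}
\|B\|_2\leq12\bigl(\|[H,B]\|_2^2+\|[K,B]\|_2^2\bigr)^{1/2}.
\end{equation}
Consequently $A=\frac25(H+iK)$ is a contraction with $\mal(A)\geq1/30$.
\end{prop}

\begin{proof}
Write
\[
B=\cc PB+\cc QB=\bigl(\cc PB_H+\cc QB_K\bigr)+\bigl(\cc P(B-B_H)+\cc Q(B-B_K)\bigr).
\]
Each of the two brackets is an orthogonal sum. Applying Lemma \ref{lem:key} to the first and Lemma \ref{lem:pinch} to the second, we get
\[
\|B\|_2\leq\bigl(\tfrac12+\tfrac13\bigr)^{1/2}\|B\|_2+\bigl(\|[H,B]\|_2^2+\|[K,B]\|_2^2\bigr)^{1/2}.
\]
Since $\sqrt{5/6}<11/12$, this proves \eqref{eq:gap}. Finally $\|A\|\leq\frac25(\frac32+1)=1$, and for self-adjoint $B$ the right side of \eqref{eq:gap} equals $30\|[A,B]\|_2$ by \eqref{eq:split}.
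\end{proof}

This completes the proof of the theorem of Mulcahy and Sinclair.

\subsection{The Remaining Dimensions}

If $n\geq3$ is not a power of $2$, write $n=d+k$ with $d=2^m$ and $0<k<d$. Let $V\colon\bb C^k\to\bb C^d$ be the inclusion of the first $k$ coordinates, and with $H,K\in\bb M_d$ as above put
\[
\widetilde H=\begin{pmatrix}H&0\\0&\frac52I_k\end{pmatrix},\qquad
\widetilde K=\begin{pmatrix}K&V\\V^*&0\end{pmatrix}.
\]

\begin{prop}\label{prop:all}
The matrix $A=\frac29(\widetilde H+i\widetilde K)\in\bb M_n$ is a contraction with $\mal(A)\geq1/405$.
\end{prop}

\begin{proof}
We have $\|\widetilde H\|=\frac52$ and $\|\widetilde K\|\leq2$, so $\|A\|\leq1$. Let $B$ be self-adjoint of trace zero and put $\e=\frac92\|[A,B]\|_2$. By \eqref{eq:split}, both $\|[\widetilde H,B]\|_2$ and $\|[\widetilde K,B]\|_2$ are at most $\e$. Let $B'=B_{\widetilde H}$. Lemma \ref{lem:pinch} gives $\|B-B'\|_2\leq\e$, and so
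\[
\|[\widetilde K,B']\|_2\leq\e+2\|\widetilde K\|\e\leq5\e .
\]
Since $\frac52$ is not an eigenvalue of $H$, we have $B'=B_1\oplus B_2$ with $[H,B_1]=0$. The top blocks of $[\widetilde K,B']$ are $[K,B_1]$ and $VB_2-B_1V$, so each has Hilbert--Schmidt norm at most $5\e$. With $\la=\tr(B_1)/d$, inequality \eqref{eq:gap} gives $\|B_1-\la I_d\|_2\leq60\e$. As $V$ is an isometry,
\[
\|B_2-\la I_k\|_2=\|VB_2-\la V\|_2\leq\|VB_2-B_1V\|_2+\|(B_1-\la I_d)V\|_2\leq65\e .
\]
Because $B$ is orthogonal to $I_n$, we conclude that
\[
\|B\|_2\leq\|B-\la I_n\|_2\leq\e+\sqrt{60^2+65^2}\,\e\leq90\e=405\,\|[A,B]\|_2 . \qedhere
\]
\end{proof}

Propositions \ref{prop:dyadic} and \ref{prop:all} together prove Theorem \ref{main}.

\subsection{Connections with Quantum Edge Expanders}

Expansion, which is the input in \cite{MS}, is a by-product here. In the terminology of \cite{MS}, which follows \cite{Hastings}, unitaries $U_1,U_2$ form a \emph{quantum $\delta$-edge expander} if the map $\cc E(B)=\frac12(U_1^*BU_1+U_2^*BU_2)$ satisfies $\tr(\cc E(B)B)\leq\delta\|B\|_2^2$ for all self-adjoint $B$ of trace zero.

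\begin{prop}
For every $m\geq1$, the unitaries $U=e^{\pi iH/2}$ and $R$ form a quantum $\delta$-edge expander in $\bb M_{2^m}$ with $\delta=1-1/576$.
\end{prop}

\begin{proof}
The eigenvalues of $U$ lie in $\{e^{\pm\pi i/4},e^{\pm3\pi i/4}\}$ and those of $R$ are cube roots of unity, so Lemma \ref{lem:pinch} applies to both. Their eigenspaces are those of $H$ and $K$, so $B_U=B_H$ and $B_R=B_K$. The proof of \eqref{eq:gap} therefore also gives $\|B\|_2^2\leq144(\|[U,B]\|_2^2+\|[R,B]\|_2^2)$ when $\tr B=0$. For self-adjoint $B$, expanding the squares shows that
\[
\|[U,B]\|_2^2+\|[R,B]\|_2^2=4\|B\|_2^2-4\tr(\cc E(B)B),
\]
and the claim follows.
\end{proof}

\section{Further Problems}

Our argument relies on the exact relations \eqref{eq:C} and \eqref{eq:R}, so it does not address the random matrices of \cite[Conjecture 1.2]{MS}. Nor have we tried to optimize $\gamma$. The following would be a step toward the sharp constant asked for in \cite[Problem 5.2]{MS}.

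\begin{problem}
Compute the infimum over $m$ of $\mal(H+iK)/\|H+iK\|$. By Proposition \ref{prop:dyadic} it is at least $1/30$.
\end{problem}

\end{document}
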